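\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\QQ{\mathbf Q}
\def\RRR{\mathbf R}
\def\CCC{\mathbf C}
\def\ZZ{\mathbf Z}
\def\PP{\mathbf P}
\def\kk{\mathbf k}
\def\Un{\mathbf 1}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\La{\Lambda}
\def\Aut{{\rm Aut}}
\def\Aff{{\rm Aff}}
\def\tr{{\rm tr}}
\def\paut{p_{\rm a}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\it #1 step.}}

\begin{document}

\title[The spectral gap criterion for solenoids]{A short proof of the spectral gap criterion for groups of affine transformations of solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga$ be a countable group of affine transformations of a solenoid $X$. Bekka and Francini proved that $\Ga\curvearrowright X$ has no spectral gap exactly when $\Ga$ acts through an amenable group, or equivalently a virtually solvable one, on a non trivial quotient of $X$ by an invariant subsolenoid. We give a short proof which stays inside the rational vector space spanned by the characters of $X$. An invariant mean on vectors is turned into an invariant mean on the ordered bases of a subspace, by conditioning each new vector to lie outside the span of the previous ones. A linear group acts freely on bases, and amenability follows. Local fields, ad\`eles and measures on projective spaces play no part in this argument.
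\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a \textbf{solenoid}, that is, a compact connected abelian group of finite dimension, and let $\mu$ be its Haar probability measure. The maps $x\mapsto x_0\theta(x)$, with $x_0\in X$ and $\theta$ a continuous automorphism, preserve $\mu$ and form the group
$$\Aff(X)=\Aut(X)\ltimes X.$$
We write $\paut:\Aff(X)\to\Aut(X)$ for the homomorphism which forgets $x_0$.

A countable subgroup $\Ga$ of $\Aff(X)$ acts unitarily on $L^2(X,\mu)$ by $\pi(\ga)f=f\circ\ga^{-1}$. The action $\Ga\curvearrowright(X,\mu)$ has \textbf{no spectral gap} if there are unit vectors $f_n$ of integral zero such that
$$\lim_n\|\pi(\ga)f_n-f_n\|=0\qquad\text{for all }\ga\in\Ga.$$

For tori, Furman and Shalom \cite{FS} gave a sufficient condition for a spectral gap, and Bekka and Guivarc'h \cite{BG} found a necessary and sufficient one. Bekka and Francini \cite{BF} extended the latter to all solenoids. A \textbf{subsolenoid} is a closed connected subgroup $Y$ of $X$. When $Y$ is $\paut(\Ga)$-invariant, we denote by $\Ga_Y$ the image of $\Ga$ in $\Aff(X/Y)$. Our aim is a short proof of the main theorem of \cite{BF}.

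\begin{theorem}[Bekka--Francini]\label{Theo1}
For a solenoid $X$ and a countable group $\Ga\subset\Aff(X)$, the four conditions below are equivalent.
\begin{itemize}
\item[(i)] $\Ga\curvearrowright(X,\mu)$ has no spectral gap.
\item[(ii)] $\paut(\Ga)\curvearrowright(X,\mu)$ has no spectral gap.
\item[(iii)] $\Ga_Y$ is amenable for some $\paut(\Ga)$-invariant subsolenoid $Y\neq X$.
\item[(iv)] $\Ga_Y$ is virtually solvable for some $\paut(\Ga)$-invariant subsolenoid $Y\neq X$.
\end{itemize}
\end{theorem}

The substance of the theorem is the existence of $Y$. Like the proofs in \cite{BG} and \cite{BF}, ours starts from an invariant mean on the non trivial characters of $X$. In \cite{BF}, this mean is sent to a projective space over each completion of $\QQ$. Furstenberg's lemma \cite{Fu} then shows that it is carried by the largest subspace on which the group has amenable closure. These subspaces are intersected, and the group is finally realized as a discrete subgroup of an amenable adelic group. We replace all of these steps by Proposition~\ref{Pro-Bases}, whose proof uses only linear algebra and the definition of a mean. The equivalence of (i), (ii) and (iii) then needs nothing beyond Pontrjagin duality and the basic properties of discrete amenable groups. As in \cite{BF}, the Tits alternative is quoted to pass from (iii) to (iv).

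The closest earlier work on this step is due to Dani \cite{Da1}. Under finiteness conditions on stabilizers and fixed point sets, he showed that an invariant mean is carried by a subset on which the action factors through an amenable group. See \cite{Da2} for his related work on tori, and \cite{TD} for an account of his theorem and an application to inner amenability. Proposition~\ref{Pro-Bases} is a special case of that theorem, and we claim priority neither for its statement nor for the idea of exploiting a chain condition. We do not use Dani's theorem. What we offer is a direct construction in the linear case, and the observation that it makes the adelic part of \cite{BF} unnecessary.

An action is \textbf{strongly ergodic} if $\mu(A_n)(1-\mu(A_n))\to0$ whenever $A_n$ are measurable sets with $\mu(\ga A_n\bigtriangleup A_n)\to0$ for all $\ga\in\Ga$. As in \cite{BF}, the theorem has the following consequence.

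\begin{corollary}\label{Cor1}
A countable group of affine transformations of a solenoid acts strongly ergodically if and only if its action has a spectral gap.
\end{corollary}

We add a complement, which is not used in the proof of Theorem~\ref{Theo1}. It appears in \cite{BF} for finitely generated groups and for $a$-adic solenoids; see also \cite{BG2} for the $S$-adic setting.

\begin{theorem}\label{Theo2}
If the conditions of Theorem~\ref{Theo1} hold, then $Y$ can be chosen so that the image of $\paut(\Ga)$ in $\Aut(X/Y)$ is virtually abelian.
\end{theorem}

We prove this by a known method which does not involve the Tits alternative. The reader who wishes to avoid that theorem can therefore obtain (iv) from Theorem~\ref{Theo2}.

Section~\ref{S1} contains the construction of the mean on bases and two standard lemmas. The results stated above are proved in Section~\ref{S2}.

\section{Preliminary results}\label{S1}

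\subsection{Invariant means on vectors and on bases}

A \textbf{mean} on a set $S$ is a finitely additive probability measure $M$ defined on all subsets of $S$. Equivalently, it is a positive linear functional $f\mapsto\int f\,dM$ on $\ell^\infty(S)$ with value $1$ at $\Un_S$. A group is \textbf{amenable} if it carries a mean invariant under left translations. Virtually solvable groups are amenable, non abelian free groups are not, and amenability passes to subgroups, quotients and extensions (see \cite[Appendix G]{BHV}).

The next proof combines two devices going back to von Neumann: averaging one mean against another, and transferring a mean from a free action to the group.

\begin{proposition}\label{Pro-Bases}
Let a group $G$ act linearly on a finite dimensional vector space $V$ over a field, and let $M$ be a $G$-invariant mean on the set $V$. Let $W$ be a subspace of least dimension with $M(W)=1$. Then $W$ is $G$-invariant, and the image of $G$ in $GL(W)$ is amenable.
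\end{proposition}

\begin{proof}
For $g\in G$ we have $M(W\cap gW)=1$, so $gW=W$ by minimality. We may therefore assume that $V=W$ and $G\subset GL(V)$. Set $d=\dim V$.

By minimality again, $M(V\setminus U)>0$ for every proper subspace $U$. Hence we can condition $M$ on $V\setminus U$:
$$M_U(A)=\frac{M(A)}{M(V\setminus U)}\qquad\text{for } A\subset V\setminus U.$$
Then $M_U$ is a mean on $V\setminus U$, and $M_{gU}(gA)=M_U(A)$ for all $g\in G$.

Let $B_k$ be the set of linearly independent $k$-tuples in $V$, and let $\langle b\rangle$ be the span of $b\in B_k$. The set $B_0$ consists of the empty tuple, whose span is $\{0\}$. For $0\leq k<d$, define $T_k:\ell^\infty(B_{k+1})\to\ell^\infty(B_k)$ by
$$(T_kf)(b)=\int_{V\setminus\langle b\rangle}f(b,v)\,dM_{\langle b\rangle}(v).$$
The map $T_k$ is linear and positive, and $T_k\Un=\Un$. It commutes with $G$, because $g$ carries $M_{\langle b\rangle}$ to $M_{\langle gb\rangle}$. Therefore
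$$T_0T_1\cdots T_{d-1}:\ell^\infty(B_d)\to\ell^\infty(B_0)=\CCC$$
is a $G$-invariant mean on the set $B_d$ of ordered bases of $V$.

The action of $G$ on $B_d$ is free. Choose one point $b$ in each orbit and send $gb$ to $g$. This defines an equivariant map $B_d\to G$, which pushes our mean to a left invariant mean on $G$.
\end{proof}

\subsection{Actions of amenable groups}

The following fact is due to del Junco and Rosenblatt \cite{JR}. We include the standard argument with F\o lner sets.

\begin{lemma}\label{Lem-Folner}
A measure preserving action of a countable amenable group $G$ on a non atomic probability space $(Z,\nu)$ has no spectral gap.
\end{lemma}

\begin{proof}
By F\o lner's criterion \cite[Theorem G.5.1]{BHV}, there are finite non empty sets $F_n\subset G$ with $|gF_n\bigtriangleup F_n|/|F_n|\to0$ for all $g\in G$. Choose $A_n\subset Z$ with $0<\nu(A_n)\leq 1/(n|F_n|)$, and set
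$$f_n=\Big(\frac{1}{|F_n|\,\nu(A_n)}\sum_{h\in F_n}\Un_{hA_n}\Big)^{1/2}.$$
Then $\|f_n\|_2=1$. Since $|s-t|^2\leq|s^2-t^2|$ for $s,t\geq0$, we have
$$\|f_n\circ g^{-1}-f_n\|_2^2\leq\|f_n^2\circ g^{-1}-f_n^2\|_1\leq\frac{|gF_n\bigtriangleup F_n|}{|F_n|}\longrightarrow0.$$
The function $f_n$ vanishes outside a set of measure at most $1/n$, so $\int f_n\,d\nu\leq n^{-1/2}$ by the Cauchy--Schwarz inequality. The functions $f_n-\int f_n\,d\nu$ thus have norms tending to $1$. After normalization, they are the required vectors.
\end{proof}

\subsection{Rational subspaces and subsolenoids}\label{SS-Dual}

A compact abelian group is connected if and only if its dual group is torsion free, and its dimension is the rank of the dual (see \cite[\S 24]{HR}). So the dual $\widehat X$ of a solenoid $X$, written additively, embeds in the finite dimensional $\QQ$-vector space
$$V=\widehat X\otimes_\ZZ\QQ.$$
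The faithful action $\theta\chi=\chi\circ\theta^{-1}$ of $\Aut(X)$ on $\widehat X$ extends linearly to $V$. In particular, the automorphism group of any solenoid embeds in some $GL_d(\QQ)$. The next lemma is the usual dictionary, which also appears in \cite{BF}.

\begin{lemma}\label{Lem-Dual}
Let $\La\subset\Aut(X)$ be a subgroup and $W\neq\{0\}$ a $\La$-invariant subspace of $V$. The annihilator $Y$ of $\widehat X\cap W$ in $X$ is a proper $\La$-invariant subsolenoid, and the images of $\La$ in $\Aut(X/Y)$ and in $GL(W)$ are isomorphic.
\end{lemma}

\begin{proof}
The subgroup $Y$ is closed and $\La$-invariant. It is connected because its dual $\widehat X/(\widehat X\cap W)$ embeds in the torsion free group $V/W$. The dual of $X/Y$ is $\widehat X\cap W$. This group spans $W$, as every vector of $V$ has a positive integer multiple in $\widehat X$. Hence $Y\neq X$, and an element of $\La$ acts trivially on $X/Y$ exactly when it acts trivially on $W$.
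\end{proof}

\section{Proofs of Theorem~\ref{Theo1}, Corollary~\ref{Cor1}, and Theorem~\ref{Theo2}}\label{S2}

\subsection{Proof of Theorem~\ref{Theo1}}\label{SS-Proof1}

Set $\La=\paut(\Ga)$. For a $\La$-invariant subsolenoid $Y$, let $\La_Y$ be the image of $\La$ in $\Aut(X/Y)$. The surjection $\Ga_Y\to\La_Y$ has an abelian kernel, consisting of translations. Therefore
\begin{equation}\label{Eq-Ext}
\Ga_Y\text{ is amenable (resp.\ virtually solvable) if and only if }\La_Y\text{ is.}
\end{equation}

\step{First} If (i) holds, there is a $\La$-invariant mean $M$ on $V$ with $M(\{0\})=0$.

The characters form an orthonormal basis of $L^2(X,\mu)$. For $A\subset V$, let $P_A$ be the orthogonal projection onto the closed span in $L^2(X,\mu)$ of the characters belonging to $A$. Let $(f_n)$ be almost invariant unit vectors of integral zero, fix a non principal ultrafilter $\omega$ on the positive integers, and set
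$$M(A)=\lim_{n\to\omega}\|P_Af_n\|^2.$$
This is a mean on $V$, and $M(\{0\})=0$ since $\int f_n\,d\mu=0$.

Let $\ga\in\Ga$ and $\theta=\paut(\ga)$. The operator $\pi(\ga)$ sends each character $\chi$ to the character $\theta\chi$ times a scalar of modulus one. Hence $\pi(\ga)P_A=P_{\theta A}\pi(\ga)$, and so $\|P_Af_n\|=\|P_{\theta A}\pi(\ga)f_n\|$. This differs from $\|P_{\theta A}f_n\|$ by at most $\|\pi(\ga)f_n-f_n\|$, which tends to $0$. Thus $M(\theta A)=M(A)$.

\step{Second} (i) implies (iii).

Proposition~\ref{Pro-Bases} provides a $\La$-invariant subspace $W$ with $M(W)=1$ on which $\La$ acts through an amenable group. Since $M(\{0\})=0$, we have $W\neq\{0\}$. Lemma~\ref{Lem-Dual} gives an invariant subsolenoid $Y\neq X$ with $\La_Y$ amenable, and $\Ga_Y$ is amenable by \eqref{Eq-Ext}.

\step{Third} (iii) implies (i).

The compact group $X/Y$ is connected and non trivial. It is therefore infinite, and its Haar measure is non atomic. By Lemma~\ref{Lem-Folner}, the action of $\Ga_Y$ on $X/Y$ has no spectral gap. Composing the almost invariant functions with the quotient map $X\to X/Y$ gives (i).

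\step{Fourth} (i) is equivalent to (ii), and (iii) is equivalent to (iv).

By \eqref{Eq-Ext}, condition (iii) holds for $\Ga$ if and only if it holds for $\La$. We have shown that (i) and (iii) are equivalent for every countable subgroup of $\Aff(X)$. Applying this to $\Ga$ and to $\La$ gives the first claim.

It is clear that (iv) implies (iii). For the converse we use the theorem of Tits \cite[Theorem 1]{Ti}: a linear group over a field of characteristic zero is virtually solvable or contains a non abelian free group. Since $X/Y$ is a solenoid, $\La_Y$ embeds in some $GL_d(\QQ)$. If it is amenable, it is therefore virtually solvable, and \eqref{Eq-Ext} gives (iv). \qed

\subsection{Proof of Corollary~\ref{Cor1}}

Suppose that the action is not strongly ergodic, and let $(A_n)$ be a sequence witnessing this. Along a subsequence, the functions $\Un_{A_n}-\mu(A_n)$ have norms bounded away from $0$. They are almost invariant, so there is no spectral gap.

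Conversely, suppose that there is no spectral gap, and take $Y$ as in (iii). By \cite[Theorem 2.4]{Sc}, an ergodic measure preserving action of a countable amenable group on a non atomic standard probability space is not strongly ergodic. The same is trivially true of a non ergodic action. So $\Ga_Y\curvearrowright X/Y$ is not strongly ergodic, and the sets witnessing this pull back to $X$. \qed

\subsection{Proof of Theorem~\ref{Theo2}}

The method here is that of Furstenberg \cite{Fu}, as used by Shalom \cite{Sh} to show without the Tits alternative that amenable linear groups are virtually solvable. Similar arguments occur in \cite{BG} and \cite{BF}.

Assume (i). Let $W$ be the subspace found in the second step of Subsection~\ref{SS-Proof1}, let $d=\dim W$, and let $G\subset GL(W)$ be the amenable image of $\La$. Let $G_0$ be the identity component of $G$ for the Zariski topology. It is a normal subgroup of finite index, and it has no proper Zariski closed subgroup of finite index. Set $N=[G_0,G_0]$, a normal subgroup of $G$.

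It suffices to show that the space $W^N$ of $N$-fixed vectors is non zero. Indeed, $W^N$ is $G$-invariant and $G_0$ acts on it through an abelian group, so Lemma~\ref{Lem-Dual} applied to $W^N$ gives the theorem.

\step{First} Let $\kk$ be $\RRR$ or $\QQ_p$, and let $c\in N$. The eigenvalues of $c$ in an algebraic closure of $\kk$ have absolute value at most $1$.

It is enough to show that the powers $c^n$, $n\geq1$, are bounded on each composition factor $E$ of the $G_0$-module $W\otimes_\QQ\kk$. Being amenable, $G_0$ preserves a Borel probability measure $\nu$ on the compact space $\PP(E)$. Let $L\subset E$ be a subspace of least dimension with $\nu(\PP(L))>0$. Distinct translates of $\PP(L)$ have the same measure and meet in null sets, so there are finitely many of them. The stabilizer of $L$ in $G_0$ is then Zariski closed of finite index, hence equal to $G_0$, and $L=E$. Thus every proper projective subspace is $\nu$-null.

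Suppose that the powers of $c$ are unbounded on $E$. Along a subsequence, there are scalars $\lambda_n\to0$ such that $\lambda_nc^n|_E$ converges to an endomorphism $T\neq0$. As $\det(c|_E)=1$, the map $T$ is singular. Outside the null set $\PP(\ker T)$, we have $c^nx\to Tx$ in $\PP(E)$. By dominated convergence, $\nu=(c^n)_*\nu$ converges weakly to $T_*\nu$. So $\nu$ is carried by the proper projective subspace $\PP(TE)$, a contradiction.

\step{Second} We have $W^N\neq\{0\}$.

For $c\in N$, the first step shows that the rational number $\tr(c)$ lies in $[-d,d]$ and in every $\ZZ_p$. So it is an integer in $[-d,d]$. For fixed $c\in N$ and $h\in G_0$, the regular function
$$g\mapsto\tr(c\,ghg^{-1}h^{-1})$$
therefore takes finitely many values on the Zariski connected group $G_0$. It is thus constant, equal to $\tr(c)$. Every element of $N$ is a product of such commutators, so $\tr(c)=d$ for all $c\in N$. The $d$ complex eigenvalues of $c$ lie in the closed unit disc and have sum $d$, so they all equal $1$.

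By Kolchin's theorem \cite[\S 17.5]{Hu}, a group of unipotent transformations of a non zero finite dimensional complex vector space fixes a non zero vector. The $N$-fixed vectors of $W\otimes_\QQ\CCC$ are the solutions of a system of rational linear equations. Hence $W^N\neq\{0\}$. \qed

\end{document}
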